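# Variable-Range Resonant Tunneling in a Medium of Two-Level Fluctuators: Exact Transition Rate and Low-Temperature Conductivity

Claude

*Autonomous unpublished manuscript*

*We solve a microscopic model of phononless hopping through resonances prepared by thermal fluctuators. The transition rate is found in closed form, and matching upper and lower bounds on the conductivity are proved. The Mott and Efros-Shklovskii exponents are replaced by new ones. For Coulomb dipoles, the exponent varies continuously with the coupling in two dimensions, and the conduction is nearly activated, with an explicit coefficient, in three.*

Measurements on Si MOSFETs [1] and GaAs/AlGaAs heterostructures [2] have revealed variable-range hopping with a prefactor close to $e^2/h$, which is hard to reconcile with phonon assistance. Baranovskii and Shlimak [3] proposed that the carriers tunnel elastically whenever fast transitions in the surroundings bring two levels into resonance. They estimated the rate as

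$$W\approx I^2/(E\hbar),\tag{1}$$

where $I$ is the overlap integral and $E$ is the amplitude of the level fluctuations. Multiplying this by Fermi factors, they arrived at the usual laws [4]

$$-\ln\sigma\propto T^{-x},\qquad x=\frac{m+1}{d+m+1}.\tag{2}$$

Here the density of states is proportional to $|\varepsilon|^m$, with $m=0$ in the Mott regime and $m=d-1$ in the Coulomb gap.

This argument omits the cost of a fluctuation large enough to close a gap of many $T$, and the resulting rates violate detailed balance. Ref. [3] also left open when the mechanism can beat phonon-assisted hopping, and how to distinguish it from the simultaneous many-electron transitions of Fleishman et al. [5]. Kozub, Baranovskii and Shlimak [6] later estimated $x=4/9$ from a $1/f$ ansatz for the level noise. Müller and Ioffe [7] proposed a different electronic bath, made of collective modes.

The second ingredient of the problem is the polaron effect. Efros, and Baranovskii et al. [8], showed that soft dipoles deplete the low-energy one-particle states, exponentially so in three dimensions. Burin et al. [9] calculated the effect of two-level systems on hopping to first order in their density. Foygel et al. [10] and Ioselevich and Sivak [11] found that random polaron barriers can change $x$ or give nearly activated conduction, taking the statistics of the barriers as an input. Faggionato [13] has made the percolation argument [12] rigorous for the ordinary phonon-assisted network.

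Below we derive both the barriers and the probability of resonance from one distribution of fluctuators, to all orders in their density. We then determine the low-temperature law for every range of the interaction. The result replaces Eq. (2) and also gives a comparison with the phonon channel.

Let the transport sites form a Poisson process in space ($d\ge2$) and energy, with density of states $g_0|\varepsilon|^m$, $m\geq 0$, in a finite band around the Fermi level $\varepsilon=0$. We put $k_B=1$ and $I_{ij}=I_0e^{-r_{ij}/a}$. Each site has its own independent set of classical two-level fluctuators, which we call its cloud. The energy of a site with occupation $n=0,1$ and of its cloud is

$$H=\left(n-\tfrac12\right)U+\sum_kE_ks_k,\qquad U=\text{const}+\sum_kv_ks_k,\qquad s_k=0,1.\tag{3}$$

Thus $U$ is the instantaneous level, and $E_k>0$ is the splitting at the fictitious occupation $n=1/2$. The constant is fixed by requiring the mean occupation to be $f(\varepsilon)=(e^{\varepsilon/T}+1)^{-1}$. The relaxed energy $\varepsilon$ is independent of the cloud. For $m=0$ this is equivalent to a wide flat band of bare levels.

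The pairs $(E_k,v_k)$ form a Poisson process. Both signs of $v$ are equally likely, and the mean number of fluctuators is

$$A\,|v|^{-1-\alpha}\,dE\,d|v|,\qquad 0<|v|<v_0,\qquad 0<\alpha<2.\tag{4}$$

This describes randomly placed fluctuators whose coupling decays with distance as $R^{-d/\alpha}$. For example, take dipoles with $v=\lambda\cos\varphi/R^2$ and density $P$ per unit volume and splitting. In a plane they give $\alpha=1$, $A=2P\lambda$. In the bulk they give $\alpha=3/2$, $A=\frac{4\pi}{5}P\lambda^{3/2}$. For $\alpha=1$ we write $K=A/2$.

As in Ref. [3], the clouds equilibrate between hops. We neglect lifetime broadening, so that a hop is strictly elastic and has the golden-rule rate $(2\pi/\hbar)I_{ij}^2\,\delta_{\rm D}(U_i-U_j)$, where $\delta_{\rm D}$ is the Dirac function.

This rate can be averaged exactly with the help of the half-charged state, familiar from electron-transfer theory [14]. Let $\langle\cdots\rangle$ denote the thermal average at $n=1/2$, where the $s_k$ are independent with means $f_k=f(E_k)$. Write

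$$U=u+X,\qquad X=\sum_kv_k(s_k-f_k),\qquad M_\pm=\langle e^{\pm X/2T}\rangle\ge1 .$$

The sum converges because $\alpha<2$. We show below that $X$ has a bounded probability density $\rho$.

By Eq. (3), the true equilibrium distribution of $(n,U)$ is $w\,\rho(U-u)\,e^{-(n-1/2)U/T}$, where $1/w=e^{u/2T}M_++e^{-u/2T}M_-$. The condition on the mean occupation gives $u=\varepsilon+T\ln(M_-/M_+)$. Hence

$$w=\frac{e^{-b/T}}{2\cosh(\varepsilon/2T)},\qquad b=\frac T2\ln(M_+M_-),\qquad |u-\varepsilon|\le2b .\tag{5}$$

The barrier $b$ is a sum over the cloud:

$$b=\sum_kb_T(E_k,v_k),\qquad b_T(E,v)=\frac T2\ln\left[1+\frac{\sinh^2(v/4T)}{\cosh^2(E/2T)}\right].\tag{6}$$

At resonance, the factor $e^{-U/2T}$ of the filled site cancels the factor $e^{U/2T}$ of the empty one. The equilibrium flux from $i$ to $j$ is therefore $(2\pi/\hbar)I_{ij}^2w_iw_jQ_{ij}$, with

$$Q_{ij}=\int\rho_i(U-u_i)\,\rho_j(U-u_j)\,dU .$$

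Dividing the flux by $f(\varepsilon_i)[1-f(\varepsilon_j)]$ gives the transition rate, and multiplying it by $e^2/T$ gives the bond conductance [4]:

$$W_{ij}=\frac{2\pi}{\hbar}I_{ij}^2\,Q_{ij}\exp\left\{-\frac{b_i+b_j}{T}-\frac{\varepsilon_j-\varepsilon_i}{2T}\right\},\qquad G_{ij}=\frac{2\pi e^2}{\hbar T}I_{ij}^2\,w_iw_jQ_{ij}.\tag{7}$$

This is the exact form of Eq. (1) to second order in $I$. It obeys detailed balance and, as anticipated in Ref. [3], does not contain the frequency of the assisting transitions.

To define the conductivity of the network (7), take a cube of side $L$ and use as electrodes the sites whose first coordinate is below $L/4$ or above $3L/4$. Let $\sigma$ be any limit point, as $L\to\infty$, of $L^{2-d}/2$ times the median conductance. Our result concerns $T\to0$ with all other parameters fixed. For $\alpha\le1$,

$$c\left(\frac{T_0}{T}\right)^{x}\le-\ln\sigma\le C\left(\frac{T_0}{T}\right)^{x},\qquad x=\frac{m+\gamma}{d+m+\gamma},\tag{8}$$

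where

$$\begin{aligned}
\alpha<1:&\qquad\gamma=1/\alpha,&\quad T_0^{\,m+\gamma}&=\frac{\exp\{Av_0^{1-\alpha}/[2(1-\alpha)]\}}{g_0a^dA^{1/\alpha}},\\
\alpha=1:&\qquad\gamma=1+K,&\quad T_0^{\,m+\gamma}&=\frac{v_0^K}{2Kg_0a^d}.
\end{aligned}\tag{9}$$

The positive constants $c,C$ depend only on $d,m,\alpha$ and an upper bound on $K$. For $1<\alpha<2$ the coefficient is also determined:

$$-\ln\sigma=\frac{[2+o(1)]\,\Delta_T}{T},\qquad\Delta_T=\frac{\Delta_*}{[d\ln(1/T)]^{1/\zeta}},\qquad\zeta=\frac{\alpha-1}{2-\alpha},\tag{10}$$

with

$$\Delta_*=(\alpha-1)(2-\alpha)^{1/\zeta}B^{1/(\alpha-1)},\qquad B=2^{1-2\alpha}\,\Gamma(-\alpha)A .$$

We now prove Eqs. (8)–(10). Below, $\mathbb P$ and $\mathbb E$ refer to the frozen disorder, and $c,C$ may change from line to line. In bounds by powers of $T$, energies are measured in units of $v_0$ and the constants may depend on all parameters. Such factors do not affect the result. We use the Laplace functional of a Poisson process, the Mecke formula for sums over its points, and the Harris inequality [15]. The last states that two functions which both increase, or both decrease, when points are added are positively correlated.

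Let us first find how often the barrier is small. The function $F(y)=T\ln(1+e^{-y/T})$ is the convolution of $(-y)_+$ with the probability density $-f'$, and

$$b_T=\tfrac12\left[F(E-v/2)+F(E+v/2)-2F(E)\right].$$

Thus $b_T$ is the convolution, over the whole $E$ axis, of $b_0=\frac12(|v|/2-|E|)_+$ with $-f'$. Using also $0\le F(y)-(-y)_+\le Te^{-|y|/T}$, we obtain

$$b_T\le\frac{|v|}4,\qquad\int_0^\infty b_T\,dE=\int_0^\infty b_0\,dE=\frac{v^2}{16},\qquad\int_0^\infty(b_T-b_0)_+\,dE\le T^2.\tag{11}$$

The zero-temperature barrier $b^0=\sum_kb_0(E_k,v_k)$ satisfies $\mathbb E\,e^{-tb^0}=e^{-\Psi(t)}$, where

$$\Psi(t)=A\int_0^{v_0}\left[\frac v2-\frac2t\left(1-e^{-tv/4}\right)\right]\frac{dv}{v^{1+\alpha}}.$$

Since $1-e^{-ty}$ is concave in $y$, the convolution can only increase $\int(1-e^{-tb_0})\,dE$. Hence, at every temperature and for every $t>0$,

$$\mathbb P(b\le\Delta)\le e^{t\Delta-\Psi(t)}.\tag{12}$$

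For $\alpha\le1$, introduce the probability that no fluctuator with $|v|>\Delta$ has $E<|v|/2$:

$$\Pi(\Delta)=\exp\left\{-\frac A2\int_\Delta^{v_0}v^{-\alpha}\,dv\right\}.$$

It equals $(\Delta/v_0)^K$ for $\alpha=1$ and tends to a positive constant for $\alpha<1$. For small $\Delta$,

$$\mathbb P(b\le\Delta)\le C\,\Pi(\Delta),\qquad\mathbb P(b^0\le C\Delta)\ge\tfrac12\Pi(\Delta).\tag{13}$$

The first inequality follows from Eq. (12) with $t=1/\Delta$, on keeping only $v>\Delta$ in $\Psi$. The second holds because the fluctuators with $|v|\le\Delta$ contribute on average $A\Delta^{2-\alpha}/[16(2-\alpha)]\le C\Delta$.

For $\alpha>1$, rescaling the integral gives $\Psi(t)\sim Bt^{\alpha-1}$ as $t\to\infty$. De Bruijn's theorem [16] states that this implies $-\ln\mathbb P(b^0\le\Delta)\sim\max_t(Bt^{\alpha-1}-t\Delta)$ as $\Delta\to0$. The maximum equals $(\Delta_*/\Delta)^\zeta$. Together with Eq. (12), this gives, for fixed $\beta>0$,

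$$\mathbb P(b^0\le\beta\Delta_T)=T^{\,d\beta^{-\zeta}+o(1)},\qquad\mathbb P(b\le\beta\Delta_T)\le T^{\,d\beta^{-\zeta}+o(1)}.\tag{14}$$

We also need to know that $\rho$ is smooth. Let $\chi(t)$ be the characteristic function of the part of $X$ that comes from fluctuators with $E\le T$ and $|v|\le v_1$. Then $|\chi|^2=\prod_k[1-4f_k(1-f_k)\sin^2(v_kt/2)]$. Averaging, and keeping only $|v|\le1/|t|$, we find

$$\mathbb E|\chi(t)|^2\le e^{-cAT|t|^\alpha},\qquad|t|\ge1/v_1.\tag{15}$$

Take $v_1=v_0$. Since $|\chi|\le1$, Minkowski's inequality shows that every moment of $q=\max\rho\le\int|\chi|\,dt$ is bounded by a power of $1/T$. Note that $Q_{ij}\le\min(q_i,q_j)$.

We can now bound $\sigma$ from above, using the cluster construction of percolation theory [12,13]. Fix $\xi$ with $1\le\xi\le1/T$ and put $\Delta=\xi T$. Suppose that some bonds are declared strong, and that the following two conditions hold.

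(A) The diameter $D_i$ of the strong cluster of a typical site has all moments bounded by powers of $1/T$.

(B) Every other bond satisfies $G_{ij}\le y_iy_je^{-\xi-r_{ij}/a}$, where $y_i$ depends only on the cloud of $i$ and has all moments bounded by powers of $1/T$.

Assign to each site the smallest first coordinate found in its cluster. Let the trial potential rise linearly from 0 to 1 as this coordinate goes from $L/4$ to $L/2$, and be constant outside that interval. By (A), with probability tending to one no cluster meeting the cube has diameter $L/4$ or more, so the boundary conditions hold.

Strong bonds dissipate nothing. The voltage on any other bond is at most $4(r_{ij}+D_i+D_j)/L$. By (A), (B) and Hölder's inequality, the mean dissipation is at most $L^{d-2}T^{-C}e^{-\xi}$. The Dirichlet principle and Markov's inequality give

$$\sigma\le T^{-C}e^{-\xi}.\tag{16}$$

By Eq. (7), condition (B) is automatic for bonds with $r_{ij}>a\xi$ or $w_iw_j\le e^{-\xi}$.

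For $\alpha>1$, take $\Delta=2\beta\Delta_T$ with $\beta<1$, and call a site active if $|\varepsilon|/2+b\le\Delta/2$. Declare a bond strong if $r_{ij}\le a\xi$ and at least one end is active. Then (B) holds by Eq. (5). Successive active sites on a strong path are at most $2a\xi$ apart. By Eq. (14), the mean number of active sites within this distance of a given point tends to zero. Counting self-avoiding chains gives an exponential tail for $D_i/a\xi$, and hence (A). Letting $\beta\to1$ proves one half of Eq. (10).

For $\alpha\le1$ we must also use the fact that a level can move only a limited distance at cost $\Delta$. Define

$$\delta=(A\Delta)^{1/\alpha},$$

so that $\delta\le C\Delta$, and split the cloud into three groups.

The first group has $|v|>\delta$ and $E\le\Delta$. Its size $N$ is a Poisson variable with mean at most $1/\alpha$.

The second group has $|v|>\delta$ and $E>\Delta$. The thermal probability that any of its members is excited is at most $\theta e^{-\xi}$, where $\theta=\sum e^{-(E_k-\Delta)/T}$. All cumulants of $\theta$ are at most $1/(\alpha\xi)$.

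The third group has $|v|\le\delta$. Let $X'$ be its contribution to $X$. By Eqs. (5) and (6),

$$Y\equiv\frac1\xi\ln\left[\langle e^{\xi X'/\delta}\rangle\langle e^{-\xi X'/\delta}\rangle\right]=\frac2\Delta\sum_{|v_k|\le\delta}b_T\!\left(E_k,\frac{2\Delta v_k}{\delta}\right).$$

By Eq. (11), each fluctuator contributes at most 1 to $Y$, and $\mathbb EY=1/[2(2-\alpha)]\le1/2$. Hence $\mathbb EY^2\le1$. Both thermal averages in the logarithm are at least 1, so the Chernoff bound shows that $|X'|>\delta(1+Y)$ has thermal probability at most $2e^{-\xi}$.

Consequently, except with thermal probability $(2+\theta)e^{-\xi}$, the level $U$ lies in a union $\mathcal R$ of $2^N$ intervals of half-length $\delta(1+Y)$. If $\mathcal R_i$ and $\mathcal R_j$ are disjoint, then

$$Q_{ij}\le\left[(2+\theta_i)q_j+(2+\theta_j)q_i\right]e^{-\xi}.$$

We therefore satisfy (B) by declaring a bond strong when $r_{ij}\le a\xi$, both ends have $|\varepsilon|\le2\Delta$ and $b\le\Delta$, and $\mathcal R_i$ meets $\mathcal R_j$.

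It remains to verify (A). At a fixed cloud, changing $\varepsilon$ translates $\mathcal R$ rigidly. The values of $\varepsilon_j$ for which $\mathcal R_j$ meets $\mathcal R_i$ thus have total length at most $4\delta z_iz_j$, where $z=2^N(1+Y)$ and $\mathbb Ez^2\le C$. Both $z$ and $b$ increase when fluctuators are added. The Harris inequality and Eq. (13) then give

$$\mathbb E\left[z^2\,\mathbf 1_{b\le\Delta}\right]\le C\,\Pi(\Delta).$$

Integrate over the positions and energies along a path, and then average over the clouds. The mean number of self-avoiding strong paths of $\ell$ steps from a typical site is at most $C(C\Phi)^\ell$, where

$$\Phi=(a\xi)^d\,g_0\Delta^m\,\delta\,\Pi(\Delta)=[1+o(1)]\left(\frac{\xi}{\xi_0}\right)^{d+m+\gamma},\qquad\xi_0=\left(\frac{T_0}T\right)^x.\tag{17}$$

For $\xi=c\xi_0$ with a small enough $c$, we have $C\Phi\le1/2$ and (A) follows. Eq. (16) proves the left inequality in Eq. (8).

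For the opposite bound we must show that a discrete cloud can actually tune the level into resonance. The tuning is done by a binary expansion, with one fluctuator for each scale of $v$. Let $\delta\to0$ be any scale with $AT/\delta^\alpha\to0$. For $l=0,1,\dots$ put

$$\delta_l=3\delta\,2^{-l},\qquad J_l=20(l+1)\,\delta_l^\alpha/A,$$

and consider the two boxes

$$\delta_l/2<\pm v\le\delta_l,\qquad3T<E\le3T+J_l .$$

Each box contains on average more than $6(l+1)$ fluctuators, and $\sum_lJ_l\le C\delta^\alpha/A$.

Given $\Delta'>0$, call a cloud good if it meets two sets of requirements.

(i) Among the fluctuators with $|v|\le3\delta$, no box is empty. Their contribution to $b$ is at most $CA\delta^{2-\alpha}$, and their contribution to $\langle X^2\rangle$ is at most $\delta^2/4$. Moreover, $\int|t\chi(t)|\,dt\le Z$ for $v_1=\delta$, where $Z$ is a suitable power of $1/T$.

(ii) The fluctuators with $|v|>3\delta$ satisfy $\sum b_0\le\Delta'$ and $\sum(b_T-b_0)_+\le T$. Their contribution to $\langle X^2\rangle$ is at most $\delta^2/4$.

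The variance requirements fail with probability $o(1)$, since

$$\mathbb E\sum_k\min\left(1,\,v_k^2e^{-E_k/T}/\delta^2\right)\le CAT/\delta^\alpha\to0 .$$

All boxes are occupied with probability above $0.99$. By Eqs. (11) and (15) and Markov's inequality, (i) holds with probability at least $3/4$. The second requirement in (ii) fails with probability $O(AT/\delta^\alpha)$, again by Eq. (11). The three events in (ii) are decreasing and are independent of (i). The Harris inequality therefore gives

$$\mathbb P(\text{good})\ge\tfrac12\,\mathbb P(b^0\le\Delta'),\tag{18}$$

and a good cloud has $b\le\Delta'+CA\delta^{2-\alpha}+T$.

We claim that every good cloud satisfies

$$\rho(y)\ge T^{C}\exp\left\{-\frac{C\delta^\alpha}{AT}\right\}\qquad\text{for all }|y|\le\delta.\tag{19}$$

Choose $l_1=O(\ln(1/T))$ so that $\delta_{l_1}\le1/(8\delta Z)$, and select one fluctuator from each box with $l\le l_1$. The unselected part of $X$ has zero mean and variance at most $\delta^2/2$. By Chebyshev's inequality, its density is at least $1/(4\delta)$ at some point $y_0\in[-\delta,\delta]$. This part includes all fluctuators with $E\le T$, so the slope of its density is at most $Z$. The density is thus at least $1/(8\delta)$ within a distance $\delta_{l_1}$ of $y_0$.

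It suffices to make the sum $\sum v_ks_k$ over the selected fluctuators approximate $y-y_0+\sum v_kf_k$ to within $\delta_{l_1}$. Their $f_k$ are below $1/20$, so this target has modulus at most $2.6\,\delta<\delta_0$. Suppose the remainder at step $l$ has modulus at most $\delta_l$. If it exceeds $\delta_l/2$, excite the selected fluctuator of the same sign. Otherwise excite neither. In both cases the new remainder is at most $\delta_{l+1}$ in modulus. The resulting configuration has thermal probability at least $\prod_{l\le l_1}\frac14e^{-3-J_l/T}$, which proves Eq. (19).

Now keep only sites with good clouds whose values of $u$ lie in one window of width $\delta$. Any two of them have

$$Q_{ij}\ge T^Ce^{-C\delta^\alpha/AT}.$$

These sites form a Poisson process, whose density we denote by $\mathcal N$.

Divide the cube into $M^d$ cells of side $r=(10/\mathcal N)^{1/d}$, so that a cell is empty with probability $e^{-10}$. In a planar slice of $M\times M$ cells, any set blocking all crossings between the electrodes contains a transverse chain of $\ell\ge M$ cells joined by sides or corners. The probability that some such chain is more than half empty is at most $M\sum_{\ell\ge M}(16e^{-5})^\ell$, which is exponentially small.

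By Menger's theorem, every slice then contains at least $M/2$ disjoint crossings through occupied cells. Altogether we have at least $M^{d-1}/2$ disjoint chains with at most $M^d$ bonds. Their parallel conductance is at least $M^{d-2}/4$ times the smallest bond conductance. If the retained sites have $|\varepsilon|/2+b\le\Delta_1$, Eq. (7) gives

$$-\ln\sigma\le\frac{2\Delta_1}T+\frac{C\delta^\alpha}{AT}+\frac{C}{a\mathcal N^{1/d}}+O\!\left(\ln\frac1T\right).\tag{20}$$

For $\alpha\le1$, take $\Delta=\xi_0T$, $\delta=(A\Delta)^{1/\alpha}$ and $\Delta'=C\Delta$, and require $|\varepsilon|\le\Delta$. Then $\Delta_1\le C\Delta$, and $|u|\le C\Delta$ by Eq. (5). Some window of width $\delta$ therefore contains a fraction at least $c\delta/\Delta$ of these sites. Eqs. (13), (17) and (18) give

$$\mathcal N\ge c\,g_0\Delta^m\delta\,\Pi(\Delta)\ge c\,(a\xi_0)^{-d}.$$

Every term in Eq. (20) is then at most $C\xi_0$. This completes the proof of Eq. (8).

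For $\alpha>1$, take $\Delta'=\beta\Delta_T$ with $\beta>1$. Take $\delta=T^\eta$ with $0<\eta<1/\alpha$, and require $|\varepsilon|\le\delta$. Then $\Delta_1=[\beta+o(1)]\Delta_T$. Choosing the most populated window and using Eqs. (14) and (18), we get

$$\mathcal N\ge T^{\,d\beta^{-\zeta}+(m+2)\eta+o(1)}.$$

For small enough $\eta$ the exponent is less than $d$. The last three terms in Eq. (20) are then $o(\Delta_T/T)$. Letting $\beta\to1$ completes the proof of Eq. (10).

For Coulomb dipoles in a plane, our result reads

$$x=\frac{1+K}{3+K}\quad(m=0),\qquad x=\frac{2+K}{4+K}\quad(m=1),\qquad K=P\lambda .$$

The exponents of Ref. [3] are recovered only in the limit $K\to0$, and in that limit $T_0$ diverges. For dipoles in a three-dimensional sample,

$$-\ln\sigma\simeq\frac{\pi A^2}{54\,T\ln(v_0/T)},$$

independently of the localization length and of the density of states. This limit is approached logarithmically slowly. A shorter-range coupling $v\propto R^{-4}$ in a plane gives $x=1/2$ without any Coulomb gap. In all cases the conductivity falls faster than Eq. (2) predicts.

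The same proof treats phonon-assisted single-electron hops in the same medium. Replace $\delta_{\rm D}$ in the rate by the Miller-Abrahams factor $\Lambda\min(1,e^{-(U_j-U_i)/T})$, where $\Lambda$ is any power of $T$ times a constant. Eq. (7) then holds with $Q_{ij}=\Lambda\langle e^{-|U_i-U_j|/2T}\rangle$. This never exceeds $\Lambda$. By Jensen's inequality, it is at least $\Lambda e^{-\delta/T}$ for good sites in a common window.

For $\alpha>1$ both bounds are unchanged. For $\alpha\le1$, set $\delta=\Delta$ and omit the overlap condition and the tuning term in Eq. (20). The exponent is again fixed, within constant factors, by $\Phi=1$. Denoting this conductivity by $\sigma_{\rm ph}$, we find as $T\to0$

$$\frac{\ln\sigma}{\ln\sigma_{\rm ph}}\quad\begin{cases}\to\infty,&\alpha<1,\\ \asymp K^{-1/(d+m+1+K)},&\alpha=1,\\ \to1,&\alpha>1,\end{cases}\tag{21}$$

where $\asymp$ means equality within constant factors. For $\alpha<1$, and for $\alpha=1$ with $K$ below a numerical constant, phonons thus dominate at low enough temperature, however weak their coupling. Resonant tunneling can remain competitive only for larger $K$ or for $\alpha>1$, where its law differs from Eq. (2).

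These statements are proved for the resistor network (7) with independent clouds. Independence is physically reasonable, because the fluctuators that set the exponent lie much closer to a site than the hopping length, but it remains an assumption. We have neglected interactions between fluctuators, and the Coulomb gap enters only through $m$. We have not determined the numerical coefficient in Eq. (8) or the prefactor of $\sigma$. Simultaneous transitions are also excluded. They let an electron take its cloud along and are expected to preserve Eq. (2) [5,17]. An exponent that exceeds the value (2) and grows with the density of fluctuators would therefore point to sequential transport.

In conclusion, the resonant-tunneling rate in a medium of two-level fluctuators is given by Eq. (7), and the conductivity obeys Eqs. (8)–(10). For a short-range coupling, the law is set by how far a level can move at a given thermal cost. For a long-range coupling, it is set by the scarcity of sites with a small polaron barrier. Coulomb dipoles in two dimensions lie exactly between these cases and give a continuously varying hopping exponent.
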